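# Polarization and decay of quantum ferrofluid turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a quenched dipolar Bose gas have found a polarized vortex tangle whose length appears to decay as $t^{-3/2}$, although it carries no large-scale flow. We treat both observations analytically, throughout the stable range $-1/2<\varepsilon_{\rm dd}<1$. We prove that the energy of a vortex line is strictly monotonic in its tilt, favouring columns for $\varepsilon_{\rm dd}>0$ and layers for $\varepsilon_{\rm dd}<0$, and we find the exact logarithmic divergence of this anisotropy as $\varepsilon_{\rm dd}\to1$. We then prove that, under any bounded damping, an ultraquantum tangle cannot decay faster than $t^{-1}$, up to logarithms, however strongly it is polarized. The same exponent limits the energy, and at finite temperature the free energy, of a condensing gas coupled to a reservoir, with no assumption on the geometry of the tangle. In these models a $t^{-3/2}$ decay of ultraquantum turbulence can only be a transient.

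---

Magnetic forces give an ordinary ferrofluid a preferred direction and act over long distances, so they may change both the structure of its turbulence and the rate at which it decays. Condensates of magnetic atoms pose this question in a simpler form, since their vorticity is confined to quantized lines [1,2].

Bland *et al.* [3] simulated such a gas as it condensed from a random-phase state. The vortices aligned with the dipoles for positive dipolar coupling, and lay across them for negative coupling. At strong positive coupling the line density $L$ fell approximately as $t^{-3/2}$. This exponent normally signals quasi-classical turbulence, yet the velocity correlations showed the tangle to be of the ultraquantum, or Vinen, type, for which $L\sim t^{-1}$ is expected [4]. The authors suggested that anisotropy might be responsible, and left the derivation of the law open.

Later simulations have examined the cores, pair dynamics and instabilities of dipolar vortices [5], and dipolar coarsening in two dimensions [6]. For contact interactions the $t^{-1}$ law is seen numerically [7], and both Vinen decay and the associated spreading of coherence have now been measured [8]. Their theory rests on scaling arguments or approximate closures [4,9,10]. Rigorous coarsening bounds are known for conserved scalar order parameters [11], but we know of no counterpart for a three-dimensional vortex tangle.

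Here we establish the energetic preference behind the polarization, and show that Vinen's exponent is a limit which dipolar anisotropy cannot overcome. The results are analytical and do not expand in the dipolar strength.

We describe the gas by a classical field $\psi=\sqrt n\,e^{iS}$, with dipoles along $z$. Density is measured in units of its background value $n_0$. Length and time are in units of $\xi=\hbar/\sqrt{m\mu}$ and $\hbar/\mu$, where $\mu=gn_0(1-\varepsilon_{\rm dd})$, $g>0$ is the contact coupling and $\varepsilon_{\rm dd}$ is the relative dipolar strength. With $\eta=n-1$, the Gross–Pitaevskii equation reads

$$
i\partial_t\psi=\mathcal L\psi+\mathcal R,\qquad \mathcal L\psi=-\tfrac12\nabla^2\psi+\Phi\psi, \tag{1}
$$

$$
\hat\Phi(\mathbf k)=\Big(1+\lambda\frac{k_z^2}{k^2}\Big)\hat\eta(\mathbf k),\qquad \lambda=\frac{3\varepsilon_{\rm dd}}{1-\varepsilon_{\rm dd}}. \tag{2}
$$

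We set $k_z^2/k^2=0$ at $\mathbf k=0$. The stable range is $\lambda>-1$. We consider smooth solutions in a periodic box of volume $V$, write $\langle\cdot\rangle$ for the box average, and put $\|u\|=\langle|u|^2\rangle^{1/2}$. The energy density

$$
E=\tfrac12\langle|\nabla\psi|^2\rangle+\tfrac12\langle\eta\Phi\rangle
$$

controls both $\|\nabla\psi\|^2$ and $\|\eta\|^2$.

The term $\mathcal R$ is the coupling to thermal excitations. If $\psi$ is the quasi-condensate of an isolated gas, that is, its projection onto low wave numbers [3], then Eq. (1) is exact and defines $\mathcal R$. We call the coupling *dissipative* if, for some $\gamma>0$,

$$
\|\mathcal R\|^2\le-\tfrac{\gamma}{2}\,\dot E. \tag{3}
$$

This holds for $\mathcal R=-i\Gamma\mathcal L\psi$ with any self-adjoint operator $0\le\Gamma\le\gamma$, because $\dot E=-2\langle(\mathcal L\psi)^*\Gamma\mathcal L\psi\rangle$ and $\Gamma^2\le\gamma\Gamma$. The damping may therefore be anisotropic, or act only at short wavelengths. The choice $\Gamma=\gamma$ gives the usual damped equation [12].

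We begin with the polarization. Consider a straight vortex at an angle $\theta\in[0,\pi/2]$ to the dipoles. In the plane normal to it, take coordinates $(x,y)$ with $x$ along the projected dipole axis. The kernel (2) becomes $1+\lambda\sin^2\!\theta\,k_x^2/k^2$. As in Ref. [13], let $\sigma_R(\theta)$ be the least energy per unit length among planar fields equal to $(x+iy)/|x+iy|$ outside the disc $B_R$ of radius $R$. Inside the disc, both density and phase are unrestricted.

**Theorem 1.** *There is a strictly increasing, concave function $w$ on $(-1,\infty)$, with $w(0)=0$, such that*

$$
\lim_{R\to\infty}\,[\sigma_R(\theta)-\sigma_R(0)]=w(\lambda\sin^2\theta).
$$

*For an absolute constant $C_0$ and all $u>-1$,*

$$
\frac\pi2\ln\Big(1+\frac u2\Big)-C_0\le w(u)\le\frac\pi2\ln\Big(1+\frac u2\Big). \tag{4}
$$

*Proof.* Let $Q_x=\int(k_x^2/k^2)|\hat\eta|^2\,d^2k/(2\pi)^2$, and define $Q_y$ likewise. For $p,q>0$, let $e_R(p,q)$ be the infimum of

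$$
\mathcal E=\tfrac12\int_{B_R}|\nabla\psi|^2+\tfrac p2Q_x+\tfrac q2Q_y .
$$

Then $\sigma_R(\theta)=e_R(1+\lambda\sin^2\theta,1)$. The main step is the bound

$$
e_R(p,q)\ge\pi\ln R+\tfrac\pi2\ln p-C, \tag{5}
$$

with $C$ independent of $p$, $q$ and $R$. It must hold even as $q\to0$, when density grooves along $x$ cost no interaction energy. By approximation we may take $\psi$ smooth.

Put $h=\max(1-n,0)$ and $A=\int|\nabla h|^2$. We first show that

$$
\int h^6\le 8Q_x(1+8A^2), \tag{6}
$$

a one-sided version of the anisotropic Sobolev inequalities used for the Kadomtsev–Petviashvili equation [14]. The field $\mathbf F=\nabla\nabla^{-2}\partial_x\eta$ satisfies $\nabla\cdot\mathbf F=\partial_x\eta$ and $\int|\mathbf F|^2=Q_x$. Let $I(x)$, $U(x)$ and $W(x)$ be the integrals over $y$ of $h^2$, $|\mathbf F|^2$ and $|\partial_yh|^2$. Integrating $\partial_x(h^2/2)=-h\nabla\cdot\mathbf F$ over a half-plane gives

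$$
\tfrac12I(x)=-\int hF_x\,dy+\int_{x'<x}\nabla h\cdot\mathbf F\le\tfrac14I(x)+U(x)+\sqrt{AQ_x}.
$$

Hence $I\le8\max(U,\sqrt{AQ_x})$. Since $h\le1$ and $\sup_yh^4\le IW$, we have

$$
\int h^6dy\le\min(I,I^2W)\le8U+64AQ_xW.
$$

Integration over $x$ proves Eq. (6).

Next we use the ball construction of Sandier and Jerrard, with Sandier's level-set argument [15]. Suppose that $e^{iS}$ is defined outside finitely many discs of total radius $\rho$. The construction states that, for any $\rho'>\rho$, these can be grown into disjoint discs of total radius $\rho'$ and winding numbers $d_i$, such that the added region carries $\frac12\int|\nabla S|^2\ge\pi\sum_i|d_i|\ln(\rho'/\rho)$.

For almost every $\nu\in(0,1)$, the contour $n=\nu$ consists of finitely many closed curves, of total length $P(\nu)$. The set $n\le\nu$ is thus covered by discs of total radius at most $P(\nu)$, each meeting $B_R$. Grow them to total radius $R$. They remain inside $B_{3R}$, and $\sum_i d_i=1$. The annulus between $R$ and $3R$ carries energy $\pi\ln3$, so

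$$
\tfrac12\int_{B_R\cap\{n>\nu\}}|\nabla S|^2\ge\pi\ln\frac{R}{3P(\nu)}. \tag{7}
$$

If $P\ge R$ this is trivial. Jensen's inequality and the coarea formula give

$$
\int_0^1\ln P\,d\nu\le3+\ln\int_0^1(1-\nu)^3P\,d\nu=3+\ln\int h^3|\nabla h|\le3+\tfrac12\ln\Big(A\int h^6\Big).
$$

The integral of the left side of Eq. (7) over $\nu$ is at most $\frac12\int_{B_R} n|\nabla S|^2$. Also $\frac12\int|\nabla\sqrt n|^2\ge A/8$. Using Eq. (6), we obtain

$$
\mathcal E\ge\pi\ln\frac R3-3\pi+\frac\pi2\ln p+\Big[\frac{pQ_x}2-\frac\pi2\ln(pQ_x)\Big]+\Big[\frac A8-\frac\pi2\ln(8A+64A^3)\Big].
$$

Both brackets are bounded below by absolute constants, which proves Eq. (5).

A trial field for $B_R$ is also a trial field for any larger disc, so $e_R-\pi\ln R$ is non-increasing in $R$. By Eq. (5) it has a finite limit $e(p,q)$. This limit is concave and non-decreasing, since $\mathcal E$ is affine and non-decreasing in $(p,q)$. A quarter turn, compensated by a constant phase, and a dilation give

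$$
e(p,q)=e(q,p),\qquad e(cp,cq)=e(p,q)+\tfrac\pi2\ln c. \tag{8}
$$

Set $w(u)=e(1+u,1)-e(1,1)$. Concavity and symmetry give $e(p,q)\le e(\frac{p+q}2,\frac{p+q}2)$, which yields the upper bound in Eq. (4). The lower bound follows from Eq. (5), applied to the larger of $p$ and $q$. Finally, a concave non-decreasing function that is unbounded above is strictly increasing. ∎

For every stable $\varepsilon_{\rm dd}>0$, then, the line of least energy is parallel to the dipoles. For every stable $\varepsilon_{\rm dd}<0$ it is perpendicular to them. These are the orientations found in Ref. [3], and they are preferred even without any background density corrugation. As $\varepsilon_{\rm dd}\to1$, a transverse line costs an additional energy per unit length

$$
\frac{\pi\hbar^2n_0}{2m}\Big[\ln\frac1{1-\varepsilon_{\rm dd}}+O(1)\Big],
$$

whereas the anisotropy stays finite as $\varepsilon_{\rm dd}\to-1/2$. The symmetries (8) also map the transverse vortex at $\varepsilon_{\rm dd}$ exactly onto that at $-\varepsilon_{\rm dd}/(1+\varepsilon_{\rm dd})$.

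We now ask whether this anisotropy can accelerate the decay. Let $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$. The pseudo-vorticity $\boldsymbol\omega=\nabla\times\mathbf j$ is concentrated on the vortex cores and has flux $2\pi$ through each [16]. We define

$$
L=\frac{\langle|\boldsymbol\omega|\rangle}{2\pi},\qquad L_r=\frac{\langle|G_r*\boldsymbol\omega|\rangle}{2\pi}\le L,
$$

where $G_r$ is the normalized Gaussian of variance $r^2$ along each axis. For well-separated cores, $L$ is the line length per unit volume, up to a factor set by the core profile. The part of it that survives blurring on the scale $r$ is $L_r$.

With $\ell=L^{-1/2}$ the intervortex spacing, two numbers characterize the tangle over an interval $[t_0,t]$:

$$
\Lambda=\max_{[t_0,t]}\frac{E}{\pi L},\qquad a=\min_{[t_0,t]}\frac{L_\ell}{L}.
$$

We call the tangle *ultraquantum* if $\Lambda=O(\ln t)$ and $a$ stays bounded away from zero. The first condition says that the energy is comparable to that of the individual lines, $\pi L\ln\ell$, and is not dominated by large eddies or sound. The second says that the lines do not cancel on scales much smaller than their spacing. Neither restricts their orientation.

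**Theorem 2.** *Let $b=\max\{2,\ |\lambda|/\sqrt{1+\lambda}\}$, and let $\mathbf f=2\,\mathrm{Re}(\mathcal R^*\nabla\psi)$ be the thermal force. For any $\mathcal R$, any $r>0$ and any $s<t$,*

$$
|L_r(t)-L_r(s)|\le\frac{b}{\pi r^2}\int_s^tE\,dt'+\frac1{2\pi}\Big\langle\Big|G_r*\nabla\times\!\int_s^t\mathbf f\,dt'\Big|\Big\rangle. \tag{9}
$$

*If the coupling is dissipative and $L>0$ on $[t_0,t]$, then*

$$
L(t)\ge\frac a2\min\Big\{L(t_0),\frac{c_*}{t-t_0}\Big\},\qquad c_*=\min\Big\{\frac a{4b\Lambda},\frac{a^2}{16\gamma\Lambda^2}\Big\}. \tag{10}
$$

*Proof.* We take the curl of the momentum balance, as in rigorous studies of vortex filament motion [17]. Up to gradients, Eq. (1) gives

$$
\partial_tj_\alpha=-\partial_\beta\mathrm{Re}(\partial_\alpha\psi^*\partial_\beta\psi)-\eta\,\partial_\alpha\Phi+f_\alpha .
$$

Now let $\mathbf F=\nabla\nabla^{-2}\partial_z\eta$ and $\mathbf B=\eta\hat{\mathbf z}-\mathbf F$. Then $\Phi=\eta+\lambda F_z$, $\nabla\times\mathbf F=0$ and $\nabla\cdot\mathbf B=0$. It follows that

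$$
\eta\,\partial_\alpha F_z=\eta\,\partial_zF_\alpha=\partial_\beta(F_\alpha B_\beta)+\tfrac12\partial_\alpha|\mathbf F|^2.
$$

The dipolar force therefore enters through a Maxwell stress:

$$
\partial_t\boldsymbol\omega=\nabla\times(\mathbf f-\nabla\cdot\Pi),\qquad \Pi_{\alpha\beta}=\mathrm{Re}(\partial_\alpha\psi^*\partial_\beta\psi)+\lambda F_\alpha B_\beta . \tag{11}
$$

Despite its long range, this stress is controlled by the energy. Since $\langle\mathbf F\cdot\mathbf B\rangle=0$,

$$
\tfrac12\langle\eta\Phi\rangle=\tfrac12\|\mathbf B\|^2+\tfrac12(1+\lambda)\|\mathbf F\|^2\ge\sqrt{1+\lambda}\,\|\mathbf F\|\,\|\mathbf B\|.
$$

Thus $\Pi$ is a sum of three dyads $\mathbf u\otimes\mathbf v$, with $\sum\langle|\mathbf u||\mathbf v|\rangle\le bE$. For a unit vector $\mathbf e$, the Cauchy–Schwarz inequality with weight $G_r$ gives

$$
\int|\nabla(\mathbf e\cdot\nabla G_r)|\le\frac2{r^2},\qquad \int|\mathbf e\times\nabla G_r|\le\frac{\sqrt2}r .
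$$

Convolve Eq. (11) with $G_r$, integrate in time and use the first of these estimates. This proves Eq. (9).

Under condition (3), $E$ is non-increasing and $\langle|\mathbf f|\rangle\le2\|\mathcal R\|\|\nabla\psi\|\le2(\gamma E|\dot E|)^{1/2}$. Cauchy–Schwarz in time gives $\int_s^t\langle|\mathbf f|\rangle dt'\le E(s)\sqrt{2\gamma(t-s)}$. For $s\in[t_0,t)$, choose $r=\ell(s)$ and put $c=(t-s)L(s)$. Equation (9) and the second Gaussian estimate yield

$$
L(t)\ge L_r(t)\ge L(s)\big[a-\Lambda(bc+\sqrt{\gamma c})\big].
$$

The bracket is at least $a/2$ whenever $c\le c_*$. If $(t-t_0)L(t_0)\le c_*$, take $s=t_0$. Otherwise, continuity provides an $s$ with $(t-s)L(s)=c_*$, and then $L(s)\ge c_*/(t-t_0)$. This proves Eq. (10). ∎

A damped ultraquantum tangle therefore obeys

$$
L(t)\ge\frac{\rm const}{t\,\ln^2t} \tag{12}
$$

at all late times, for as long as it remains ultraquantum. The bound holds for each realization and does not involve the box size. The dipolar strength appears explicitly only through $b$, which is $2$ at $\varepsilon_{\rm dd}=0$ and $3.33$ at $\varepsilon_{\rm dd}=0.8$. If $L\propto t^{-3/2}$ on an interval $[t_0,t_1]$, then Eq. (10) limits its extent:

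$$
\frac{t_1}{t_0}\le\max\Big\{\Big(\frac2a\Big)^{2/3},\ \Big(\frac{2t_0L(t_0)}{a\,c_*}\Big)^2\Big\}. \tag{13}
$$

Our constants are generous, so this does not conflict with the finite range simulated in Ref. [3]. It does exclude $t^{-3/2}$ as a scaling law of damped ultraquantum turbulence.

We have not proved condition (3) for the isolated gas, but Eq. (9) applies to it exactly. Suppose that its quasi-condensate were ultraquantum, with $L\propto t^{-3/2}$. Between $s$ and $t=(2/a)^{2/3}s$, the quantity $L_{\ell(s)}$ would fall by at least $aL(s)/2$. The first term of Eq. (9) is only $L(s)\,O(s^{-1/2}\ln s)$. All forces within the quasi-condensate, including the dipolar ones, would then account for a vanishing fraction of the decay, and the thermal force would have to supply the rest. For mutual friction, where $\langle|\mathbf f|\rangle\lesssim\alpha\Lambda L^{3/2}$, the friction coefficient $\alpha$ would have to grow at least as $t^{1/2}/\ln t$.

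Theorem 2 uses the geometry of the tangle through $a$. For a gas coupled to a reservoir we can remove this input, and also include thermal noise. Consider

$$
d\psi=-(i+\gamma)\mathcal L\psi\,dt+d\mathcal W,\qquad\gamma>0. \tag{14}
$$

At temperature $T=0$ there is no noise. For $T>0$ we use the stochastic projected equation [18], in which Eq. (14) is restricted to modes below a fixed cutoff and $d\mathcal W$ is complex white noise of strength $2\gamma T\,dt$.

Let $N_\kappa(t)$ be the density of atoms with $k\le\kappa$, and let $\mathcal F(t)$ be the free energy density in excess of equilibrium. In the next statement $E$, $N_\kappa$ and $\mathcal F$ are ensemble quantities in the thermodynamic limit, defined as upper limits as $V\to\infty$ at fixed time. The true condensate density is $n_c(t)=\lim_{\kappa\to0}N_\kappa(t)$. We say that the gas *eventually condenses* if $\lim_{\kappa\to0}\limsup_{t\to\infty}N_\kappa(t)>0$.

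**Theorem 3.** *Suppose that the gas has no long-range order at any finite time, $n_c(t)=0$ [19].*

*(i) If $T=0$, then $\int^\infty E\,dt=\infty$.*

*(ii) If $T>0$ and the gas eventually condenses, then $\mathcal F$ is not $O(t^{-\beta})$ for any $\beta>1$.*

*Proof of (i).* The idea is that a suitable phase factor obeys the heat equation, with errors controlled by the energy, and the heat equation cannot create order. Work first with one realization in a finite box. Put $D=(1+\gamma^2)/2\gamma$, so that $\|\partial_t\psi\|^2=-D\dot E$. Below, $C$ depends only on $\gamma$ and $\lambda$.

Multiply Eq. (14) by $\psi^*/(i+\gamma)$ and take the imaginary part. The interaction drops out, leaving

$$
n\,\partial_t\Theta=D\,\nabla\cdot\mathbf j,\qquad\Theta=S-\frac{\ln n}{2\gamma}.
$$

Here $\Theta$ is the isochron phase familiar from the complex Ginzburg–Landau equation [20]. Choose a smooth cutoff $\chi(n)$, equal to one on $[\frac12,2]$ and zero outside $[\frac14,4]$. Set

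$$
\phi=\chi(n)e^{i\Theta},\qquad\zeta=-\frac{i\phi\ln n}{2\gamma}.
$$

Both fields are smooth across the vortices, and $|\phi-\psi|+|\zeta|\le C|\eta|$. Direct differentiation gives

$$
\nabla(\phi-\zeta)=\frac{i\phi\,\mathbf j}n+\chi'e^{i\Theta}\nabla n+\frac{i\ln n}{2\gamma}\nabla\phi,
$$

$$
\partial_t\phi=D\nabla\cdot\frac{i\phi\,\mathbf j}n-iD\,\mathbf j\cdot\nabla\frac\phi n+\chi'e^{i\Theta}\partial_tn .
$$

On the support of $\chi$ we have $|\chi'|+|\ln n|\le C|\eta|$. Hence

$$
\partial_t\phi=D\nabla^2(\phi-\zeta)+\nabla\cdot\mathbf X+Y, \tag{15}
$$

where $|\mathbf X|\le C|\eta||\nabla\psi|$ and $|Y|\le C(|\nabla\psi|^2+|\eta||\partial_t\psi|)$. In particular, $\langle|\mathbf X|+|Y|\rangle\le C(E+|\dot E|)$.

Write $K_u=e^{u\nabla^2}$, $u(t')=1+D(t-t')$ and $Z=E(s)+\int_s^tE\,dt'$. Equation (15) integrates to

$$
K_1\phi(t)-K_{u(s)}\phi(s)=\int_s^tK_{u(t')}\big(\nabla\cdot\mathbf X+Y-D\nabla^2\zeta\big)\,dt'.
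$$

Since $u\ge1$, the terms in $\mathbf X$ and $Y$ contribute at most $CZ$ to the mean modulus of the right side. The last term contributes at most $C\int_s^t E^{1/2}u^{-1}dt'\le C\sqrt Z$, because $\|K_u\nabla^2\zeta\|\le\|\zeta\|/u$.

On the left we may replace $\phi$ by $\psi$ at a further cost $C\sqrt Z$. Moreover $\|K_1\psi-\psi\|\le\|\nabla\psi\|$ and $\langle|\psi|\rangle\ge1-\|\eta\|$. Therefore

$$
1\le\|K_{D(t-s)}\psi(s)\|+C(Z+\sqrt Z). \tag{16}
$$

Now average over the ensemble, using Jensen's inequality. The first term on the right becomes at most $[N_\kappa(s)+\bar n\,e^{-2D\kappa^2(t-s)}]^{1/2}$, where $\bar n$ is the mean density at time $s$. Let $V\to\infty$, then $t\to\infty$, and then $\kappa\to0$. This gives

$$
1-\sqrt{n_c(s)}\le C\big(Z_s+\sqrt{Z_s}\big),\qquad Z_s=E(s)+\int_s^\infty E\,dt.
$$

If the non-increasing function $E$ were integrable, $Z_s$ would tend to zero. This contradicts $n_c(s)=0$.

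*Proof of (ii).* We use the relation between entropy production and the speed of a probability distribution [21]. In a finite box, collect the real and imaginary parts of the mode amplitudes into a vector $\mathbf c$, with probability density $\varrho$. Let $H(\mathbf c)$ be the total energy, and let $J$ be the antisymmetric matrix representing multiplication by $i$. The Fokker–Planck equation can be written as

$$
\partial_t\varrho=-\nabla_{\mathbf c}\cdot(\varrho\,\mathbf v),\qquad\mathbf v=-\tfrac12(J+\gamma)\nabla_{\mathbf c}(H+T\ln\varrho),
$$

since $J\nabla_{\mathbf c}\varrho$ has zero divergence. The quartic energy is confining, so no boundary terms arise.

The free energy is $\int\varrho\,(H+T\ln\varrho)$. Differentiating it and integrating by parts gives $\int\varrho|\mathbf v|^2=-DV\dot{\mathcal F}$. If $\mathbf c_\kappa$ is the part of $\mathbf c$ with $k\le\kappa$, then $VN_\kappa=\int\varrho|\mathbf c_\kappa|^2$ and $V\dot N_\kappa=2\int\varrho\,\mathbf c_\kappa\cdot\mathbf v$. Cauchy–Schwarz gives $|\dot N_\kappa|\le2(DN_\kappa|\dot{\mathcal F}|)^{1/2}$. Since $\mathcal F\ge0$, a second application in time gives

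$$
\sqrt{N_\kappa(t)}\le\sqrt{N_\kappa(s)}+\sqrt{D(t-s)\mathcal F(s)}. \tag{17}
$$

This inequality survives the limit $V\to\infty$. Suppose that $\mathcal F\le Mt^{-\beta}$ at late times, with $\beta>1$. Summing Eq. (17) over the intervals $[2^ms,2^{m+1}s]$, we find for every $t>s$ that

$$
\sqrt{N_\kappa(t)}\le\sqrt{N_\kappa(s)}+\frac{\sqrt{DM}\,s^{(1-\beta)/2}}{1-2^{(1-\beta)/2}} .
$$

Let $t\to\infty$, then $\kappa\to0$, and then $s\to\infty$. The right side vanishes, so the gas does not condense. ∎

Under the hypotheses of Theorem 3, a law $L=O(t^{-3/2})$ would force the energy, or free energy, per unit line length to outgrow every power $t^\delta$ with $\delta<1/2$, at least along a sequence of times. In a Vinen tangle this quantity grows only logarithmically. The conclusion is the same for isotropic, columnar and stratified tangles.

In summary, dipolar interactions select the orientation of a vortex line at every nonzero stable coupling, with a strength that diverges logarithmically as $\varepsilon_{\rm dd}\to1$. They cannot raise the decay exponent of damped ultraquantum turbulence above one. Within the standard dissipative models, the $t^{-3/2}$ law sought in Ref. [3] therefore does not exist as an asymptotic law. To our knowledge, the decay bounds are also new for contact interactions.

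Two questions remain open. Theorem 1 compares line energies, and does not determine the degree of polarization reached by an evolving tangle. For a strictly isolated gas, we have reduced the decay problem to a bound on the thermal force in Eq. (9), but have not derived that bound from the Hamiltonian dynamics. The quantities $a$, $\Lambda$ and $\mathbf f$ can all be extracted from classical-field simulations. If the tangle remains ultraquantum and its friction remains bounded, the $t^{-3/2}$ range at $\varepsilon_{\rm dd}=0.8$ should give way to a slower decay in larger boxes. Slice imaging of vortex lines [8] could test this in a box-trapped gas of erbium or dysprosium.

---

[1] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein and T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).

[2] L. Klaus *et al.*, Nat. Phys. **18**, 1453 (2022).

[3] T. Bland, G. W. Stagg, L. Galantucci, A. W. Baggaley and N. G. Parker, *Quantum ferrofluid turbulence*, Phys. Rev. Lett. **121**, 174501 (2018); arXiv:1706.02660.

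[4] W. F. Vinen, Proc. R. Soc. A **242**, 493 (1957); P. M. Walmsley and A. I. Golov, Phys. Rev. Lett. **100**, 245301 (2008).

[5] S. B. Prasad, N. G. Parker and A. W. Baggaley, arXiv:2311.17192 and arXiv:2407.04177. These works explain the anisotropy qualitatively by treating a vortex core as a line of dipolar holes.

[6] N. Rasch, L. Chomaz and T. Gasenzer, arXiv:2506.01653.

[7] G. W. Stagg, N. G. Parker and C. F. Barenghi, Phys. Rev. A **94**, 053632 (2016); A. Villois, D. Proment and G. Krstulovic, arXiv:1605.00567.

[8] S. J. Morris *et al.*, arXiv:2604.28191; G. Martirosyan *et al.*, Nature **647**, 608 (2025).

[9] A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994).

[10] Y. Cao, L.-C. Zhao and J. Liu, arXiv:2611.05775; see also J.-C. Liang and B. Chen, arXiv:2605.11895.

[11] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002). The strategy of bounding coarsening through energy and dissipation comes from this work and Ref. [9].

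[12] S. Choi, S. A. Morgan and K. Burnett, Phys. Rev. A **57**, 4057 (1998).

[13] F. Bethuel, H. Brezis and F. Hélein, *Ginzburg–Landau Vortices* (Birkhäuser, 1994).

[14] A. de Bouard and J.-C. Saut, Ann. Inst. H. Poincaré C **14**, 211 (1997).

[15] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999); E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model* (Birkhäuser, 2007), Chap. 4.

[16] A. Villois, G. Krstulovic, D. Proment and H. Salman, J. Phys. A **49**, 415502 (2016).

[17] R. L. Jerrard, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **1**, 733 (2002).

[18] C. W. Gardiner and M. J. Davis, J. Phys. B **36**, 4731 (2003).

[19] This hypothesis distinguishes a quench from the relaxation of an already coherent condensate. It holds for an infinite gas whose field is uniquely determined by ergodic, phase-symmetric initial data and by the noise. The field is then ergodic with zero mean at each time, so its spectrum has no weight at $\mathbf k=0$. We do not prove well-posedness of the infinite system here.

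[20] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).

[21] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000); E. Aurell, K. Gawędzki, C. Mejía-Monasterio, R. Mohayaee and P. Muratore-Ginanneschi, J. Stat. Phys. **147**, 487 (2012).
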